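\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\tv}{\widetilde v}
\newcommand{\nin}[1]{\|#1\|_{\infty}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Thin domains at high Reynolds number]{Global regularity at high
Reynolds number for the Navier--Stokes equations in thin 3D domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enlarge by a power of $\ep$ the size of the data known to give global
strong solutions of the Navier--Stokes equations in
$Q_\ep=\Omega\times(0,\ep)$. Let $M$ be the vertical average. For periodic
boundary conditions and no force, it is enough that
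$\|(I-M)u_0\|_{H^{1/2}(Q_\ep)}\le k$ and
$\|\nabla Mu_0\|_{L^\infty}\le k\ep^{-3/2}|\ln\ep|^{-1}$, with no further
condition on the third component. For such data the results of
Kukavica--Ziane and Zhao stop below the Reynolds number $\ep^{-1}$; both
are special cases of our periodic theorem. The main tool is a linear
stability estimate that allows the gradient of the mean vertical velocity
to be arbitrarily large. With a no-slip lateral wall, we show that
$\|u_0\|_{H^1(Q_\ep)}\le k\ep^{-1/6}$ is enough, whereas the theorem of
Iftimie and Raugel gives the radius $\ep^{1/2}$, up to a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

In a thin layer $Q_\ep=\Omega\times(0,\ep)$, viscosity damps the vertical
variations of a flow at the rate $\ep^{-2}$. Since flows that do not
depend on the vertical variable are regular for all time, one expects
global regularity for data that become large as $\ep\to0$. This paper is
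concerned with how large they may be. All fields are $\ep$-periodic in
$x_3$, and we treat two cases. In the purely periodic case (PP), $\Omega$
is a rectangular flat torus. In the periodic-Dirichlet case (PD),
$\Omega\subset\mathbb R^2$ is a smooth bounded domain and the velocity
vanishes on the lateral wall $\partial\Omega\times(0,\ep)$.

The subject was opened by Raugel and Sell \cite{RS}, and developed by
Temam and Ziane \cite{TZ}, Moise, Temam and Ziane \cite{MTZ}, Iftimie
\cite{I}, Montgomery-Smith \cite{MS}, and Iftimie and Raugel \cite{IR}.
To compare results, consider data
\begin{equation}\label{model}
u_0=R\,U(x_1,x_2)+w_0,
\end{equation}
where $U$ is a fixed smooth solenoidal field with nonzero horizontal and
vertical parts, and $w_0$ has zero vertical mean and is small in
$H^{1/2}(Q_\ep)$. Thus $R$ is a Reynolds number, and the $H^1$ norm of
$RU$ is of order $R\ep^{1/2}$. In the (PP) case, \cite[Theorem~1.3]{IR}
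allows $R\sim\ep^{-1/2}$. Kukavica and Ziane proved global regularity for
$\|\nabla u_0\|_{L^2}\le k\ep^{-1/6}$ in \cite{KZ1}, and for
\begin{equation}\label{KZ}
\|\nabla u_0\|_{L^2}\le k\,\ep^{-1/2}|\ln\ep|^{-3/2}
\end{equation}
in \cite{KZ2}. Zhao \cite{Z} showed that, for small $\ep$, any constant is
admissible in \eqref{KZ} for the horizontal derivatives, while
$\|\partial_3u_0\|_{L^2}\le k\ep^{-1/2}$ suffices for the vertical one.
These results give $R\sim\ep^{-1}|\ln\ep|^{-3/2}$. In the (PD) case the
best result we know is still \cite[Theorem~1.1]{IR}. When the size of
$w_0$ is a positive power of $\ep$, it allows $R\sim|\ln\ep|^\gamma$ with
$\gamma<1/2$. For slip conditions on curved boundaries, which we do not
consider, see \cite{IRS,Mi}.

We reach
\[
R\sim\ep^{-3/2}|\ln\ep|^{-1}\ \text{ in the (PP) case},\qquad
R\sim\ep^{-2/3}\ \text{ in the (PD) case},
\]
for all $w_0$ in a ball of $H^{1/2}$ whose radius does not depend on
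$\ep$. In the first case the layer may be much thicker than the
Kolmogorov length $R^{-3/4}$.

\medskip
After a change of units the viscosity is $1$, and the equations are
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \dv u=0,\qquad
u(0)=u_0 .
\end{equation}
Let $V$ be the space of solenoidal $H^1$ fields that satisfy the boundary
conditions and, in the (PP) case, have zero integral. Let $H$ be its
closure in $L^2$, $P$ the orthogonal projection onto $H$, and
$A=-P\Delta$ the Stokes operator. We put $V^s=D(A^{s/2})$ and
$|u|_s=\|A^{s/2}u\|_{L^2(Q_\ep)}$, so that $|u|_1=\|\nabla u\|_{L^2}$.
The vertical average
\[
Mu=\frac1\ep\int_0^\ep u\,dx_3
\]
is an orthogonal projection commuting with $P$ and $A$. We write
$\nin{\cdot}$ for the supremum norm.

We take $f\in L^\infty(0,\infty;H)$. A Leray solution is a weak solution
in $L^\infty_{loc}([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$ that
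satisfies the energy inequality. For $u_0\in V$ there is a unique maximal
strong solution $u\in C([0,T^*);V)\cap L^2_{loc}([0,T^*);V^2)$, and
$|u|_1$ is unbounded if $T^*<\infty$; see \cite{CF}.

Our first theorem holds for both boundary conditions.

\begin{theorem}\label{thPD}
In the (PD) and (PP) cases there is $k_1=k_1(\Omega)>0$ with the following
property. Let $0<\ep\le1$, $u_0\in H$, and $Mu_0=a+b$ with $a,b\in MH$.
Set
\[
\rho(t)=\min\Bigl\{\ep^{-2}t,\ k_1^{-1}\ep^{-1}
\bigl(|u_0|_0^2+\sup_s|f(s)|_{-1}^2\bigr)\Bigr\}.
\]
Assume that
\begin{equation}\label{HD1}
|a|_{2/3}\le k_1\ep^{-1/6},\qquad \sup_t|Mf(t)|_{-1}\le k_1\ep^{-1/2},
\end{equation}
and that
\begin{equation}\label{HD2}
\Bigl(|(I-M)u_0|_{1/2}^2+\ep^2\sup_te^{\rho(t)}|(I-M)f(t)|^2_{-1/2}\Bigr)
\exp\frac{|b|_0^2}{k_1\ep}\le k_1 .
\end{equation}
Then \eqref{NS} has exactly one Leray solution, and
\[
(I-M)u\in L^\infty(0,\infty;V^{1/2})\cap L^2_{loc}([0,\infty);V^{3/2}).
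\]
If $u_0\in V$, it is a global strong solution.
\end{theorem}

\begin{corollary}\label{corPD}
There is $k_2=k_2(\Omega)>0$ such that the conclusions of
Theorem~\ref{thPD} hold if $f=Mf$, $\sup_t|f(t)|_{-1}\le k_2\ep^{-1/2}$ and
\begin{equation}\label{crit}
|(I-M)u_0|_{1/2}\le k_2,\qquad |Mu_0|_s\le k_2\ep^{1/2-s}
\quad\text{for some }s\in[0,2/3].
\end{equation}
Condition \eqref{crit} may be replaced by $|u_0|_1\le k_2\ep^{-1/6}$.
\end{corollary}

\begin{remark}
The part $a$ does not enter the exponential factor that multiplies
$|(I-M)u_0|^2_{1/2}$ in \eqref{HD2}; this is the main gain. The choice
$a=0$, together with \eqref{Poinc} below, recovers
\cite[Theorem~1.1]{IR}. It also lowers the power $2(1+\delta)$ in the
exponentials of that theorem to $2$, which was obtained there only in the
(PP) case. The conditions \eqref{crit} are invariant under the scaling of
the equations; the case $s=0$ is in \cite{IR}. When $a$ is large,
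\eqref{HD2} is a severe restriction on $(I-M)f$ for $t\gg\ep^2$.
\end{remark}

Without a wall we can go much further.

\begin{theorem}\label{thPP}
In the (PP) case there are $k_3,\ep_0>0$, depending only on $\Omega$, with
the following property. Let $0<\ep\le\ep_0$, $f=0$, $u_0\in V$, and
$Mu_0=a+b$ with $a,b\in MH$. If
\begin{equation}\label{HP1}
\nin{\nabla a}\bigl(\ep^{-1}+\nin{a_3}\bigr)\le k_3\,\ep^{-3}|\ln\ep|^{-2}
\end{equation}
and
\begin{equation}\label{HP2}
|b|_0\le\ep^{1/2},\qquad |(I-M)u_0|_{1/2}\le k_3,
\end{equation}
then the strong solution of \eqref{NS} is global.
\end{theorem}

\begin{corollary}\label{corPP}
In the (PP) case there is $k_4=k_4(\Omega)>0$ such that, for
$0<\ep\le\ep_0$, $f=0$ and $u_0\in V$ with $|(I-M)u_0|_{1/2}\le k_4$,
each of the conditions
\begin{gather}
\nin{\nabla Mu_0}\le k_4\,\ep^{-3/2}|\ln\ep|^{-1},\label{Lip}\\
|Mu_0|_s\le k_4\,\ep^{1/2}\bigl(\ep|\ln\ep|\bigr)^{-\frac{3s}{s+2}}
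\quad\text{for some }s\in[1,2]\label{Sob}
\end{gather}
implies that the strong solution is global.
\end{corollary}

\begin{remark}
For $s=1$, \eqref{Sob} reads $|Mu_0|_1\le k_4\ep^{-1/2}|\ln\ep|^{-1}$.
Since $|(I-M)u_0|_{1/2}\le\ep^{1/2}|u_0|_1$, this contains the theorems of
\cite{KZ2} and \cite{Z} for small $\ep$, up to the values of the
constants. For each $s>1$ the admissible Reynolds number exceeds
$\ep^{-1}$ by a power of $\ep$. For instance, all data with
\[
|u_0|_2\le k_4\,\ep^{-1}|\ln\ep|^{-3/2}
\]
give global solutions, although their $H^1$ norm can be far above the
scale invariant size $\ep^{-1/2}$. Like \cite{KZ2,Z} in the form quoted
above, and unlike \cite[Theorem~1.3]{IR}, Theorem~\ref{thPP} concerns the
unforced equations. We do not claim that the exponents $2/3$ and $3/2$ are
optimal.
\end{remark}

As in \cite{RS,IR}, we split $u$ into $v=Mu$ and $w=(I-M)u$. The idea of
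estimating $w$ in $V^{1/2}$ by means of anisotropic Lebesgue norms is
taken from \cite{IR}. For Theorem~\ref{thPD} we add the observation that
$w$ is amplified only by the energy that $v$ has already dissipated. For
the data \eqref{model} and $f=0$, the planar flow dissipates at most
$C(1+R^3t)$ up to time $t$, even in the presence of a wall, and this has
to be compared with $\ep^{-2}t$. The bound is a finite time analogue of
the Kolmogorov type bounds of Doering and Foias \cite{DF}, and $V^{2/3}$
has the scaling of the Onsager space of \cite{CET}.

In the periodic case the difficulty is the component $\theta=v_3$. It is
stirred like a passive scalar, and the available bounds are
$\nin{\nabla^j\theta}\lesssim R^{1+j/2}$, up to logarithms. The energy
estimate for $w$ asks that $\ep^2\nin{\nabla\theta}$ be small, that is,
$R\ll\ep^{-4/3}$. We show that smallness of $\ep^3\nin{\nabla^2\theta}$
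and of similar quantities suffices, the reason being that $\theta e_3$ is
then locally a Couette flow. We use the unknown
$\Delta(w\cdot\nabla\theta)$. It is a variant of the one with which Wei
and Zhang \cite{WZ} treated streaks close to a fixed Couette flow, and the
cancellation in \eqref{OS} below is the one they use. In our situation
$\nabla\theta$ may vanish and turn freely. We close the estimate by a
maximal regularity bound, proved with the commutator method that Bouchut
\cite{B}, following H\"ormander, applied to kinetic equations.

Section~2 collects auxiliary estimates, and Section~3 contains the linear
stability result. Theorem~\ref{thPD} and its corollary are proved in
Section~4, and Theorem~\ref{thPP} and its corollary in Section~5. Unless
otherwise stated, $C,C_0,C_1,\dots$ depend only on $\Omega$.

\section{Auxiliary estimates}

For $v\in MH$ we put $\tv=(v_1,v_2,0)$ and $[v]_s=\ep^{-1/2}|v|_s$. On
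$MH$ the operator $A$ acts as the planar Stokes operator on $\tv$ and as
$-\Delta$ on $v_3$. Hence $[v]_s$ does not depend on $\ep$, and elliptic
regularity gives
\begin{equation}\label{ell}
\|v\|_{H^i(\Omega)}\le C[v]_i,\qquad i=0,1,2,3.
\end{equation}
On $(I-M)H$ we have $A\ge(2\pi/\ep)^2$, so that
\begin{equation}\label{Poinc}
|w|_s\le(\ep/2\pi)^{r-s}|w|_r\qquad(s\le r,\ Mw=0).
\end{equation}
Let $L^{q,2}=L^q(\Omega;L^2(0,\ep))$. We quote from
\cite[Section~1 and Lemma~2.2]{IR} the following bounds, which are uniform
in $\ep\le1$. For $u\in V^2$, and for $w\in V$ with $Mw=0$,
\begin{equation}\label{emb}
\|u\|_{H^2}\le C|u|_2,\quad
\|w\|_{L^3}+\|w\|_{L^{4,2}}\le C|w|_{1/2},\quad \|w\|_{L^6}\le C|w|_1 .
\end{equation}
The inequalities of Ladyzhenskaya and Agmon on horizontal slices, combined
with Minkowski's inequality, give
\begin{equation}\label{slice}
\|g\|_{L^{4,2}}^2\le C\|g\|_{L^2}\|g\|_{H^1},\qquad
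\|g\|_{L^{\infty,2}}^2\le C\|g\|_{L^2}\|g\|_{H^2}.
\end{equation}
We denote by $E_N$ and $\Pi_j$ the spectral projections of $A^{1/2}$ on
$[0,N]$ and $[2^j,2^{j+1})$, and we set
$B(u,u',u'')=\int_{Q_\ep}(u\cdot\nabla u')\cdot u''\,dx$.

In the (PP) case, the bound for the first term of \eqref{tri2} below is
\cite[Lemma~2.4]{IR}, where it is proved with Fourier series. A resolvent
formula allows us to include the wall.

\begin{lemma}\label{letri}
Let $v\in MV$ and $w\in(I-M)V$ be smooth. Then
\begin{gather}
|B(w,w,A^{1/2}w)|\le C|w|_{1/2}|w|_{3/2}^2,\label{tri1}\\
|B(v,w,A^{1/2}w)|+|B(w,v,A^{1/2}w)|\le C[v]_1|w|_{1/2}|w|_{3/2}.
\label{tri2}
\end{gather}
In the (PP) case the left side of \eqref{tri2} is also at most
$C\ep^2\nin{\nabla v}|w|_{3/2}^2$.
\end{lemma}

\begin{proof}
By \eqref{emb}, the left side of \eqref{tri1} is at most
\[
\|w\|_{L^6}|w|_1\|A^{1/2}w\|_{L^3}\le C|w|_1^2|w|_{3/2}
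\le C|w|_{1/2}|w|_{3/2}^2 ,
\]
and the second term of \eqref{tri2} is at most
$[v]_1\|w\|_{L^{4,2}}\|A^{1/2}w\|_{L^{4,2}}\le C[v]_1|w|_{1/2}|w|_{3/2}$.

For the first term put $z=z_\lambda=(A+\lambda^2)^{-1}w$, so that
$A^{1/2}w=\frac2\pi\int_0^\infty Az\,d\lambda$. Since $w=Az+\lambda^2z$
and $B(v,Az,Az)=0$,
\begin{equation}\label{res}
B(v,w,A^{1/2}w)=\frac2\pi\int_0^\infty\lambda^2B(v,z,Az)\,d\lambda .
\end{equation}
Write $Az=-\Delta z+\zeta$ with $\zeta=(I-P)\Delta z$. In the (PP) case
$\zeta=0$. In the (PD) case the field $v\cdot\nabla z-z\cdot\nabla v$ is
solenoidal and vanishes on the wall, so it is orthogonal to $\zeta$.
Integrating by parts, with no boundary term because $v=0$ on the wall, we
find
\begin{equation}\label{ibp}
B(v,z,Az)=\sum_i\int(\partial_iv\cdot\nabla z)\cdot\partial_iz\,dx
+\int(z\cdot\nabla v)\cdot\zeta\,dx .
\end{equation}
By \eqref{emb} and \eqref{slice}, this is bounded by
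$C[v]_1(|z|_1+\|z\|_{L^{\infty,2}})|z|_2$, and
\[
|\Pi_jz|_1+\|\Pi_jz\|_{L^{\infty,2}}\le C2^j|\Pi_jz|_0
\le C\min\{2^{j/4}|z|_{3/4},\,2^{-j}|z|_2\}.
\]
Summing over $2^j\le\lambda$ and over $2^j>\lambda$ gives
\[
|B(v,z,Az)|\le C[v]_1\bigl(\lambda^{1/4}|z|_{3/4}+\lambda^{-1}|z|_2\bigr)|z|_2 .
\]
An expansion in eigenfunctions shows that
\begin{gather*}
\int_0^\infty\bigl(\lambda^{5/2}|z|_{3/4}^2+\lambda^2|z|_1^2+|z|_2^2\bigr)
d\lambda=C|w|_{1/2}^2,\\
\int_0^\infty\lambda^2|z|_2^2\,d\lambda=C|w|_{3/2}^2 .
\end{gather*}
The Cauchy--Schwarz inequality in \eqref{res} now proves \eqref{tri2}.

In the (PP) case, \eqref{ibp} is at most $\nin{\nabla v}|z|_1^2$. The left
side of \eqref{tri2} is then bounded by
$C\nin{\nabla v}(|w|_{1/2}^2+|w|_0|w|_1)$, and we use \eqref{Poinc}.
\end{proof}

The next lemma limits the speed at which a planar flow loses energy. In
its statement and proof, $(\cdot,\cdot)$ is the inner product of
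$L^2(\Omega)$.

\begin{lemma}\label{lediss}
Let $W\subset MH$ be spanned by finitely many eigenfunctions of $A$. Let
$h\in L^2(0,T;W)$, and let $v:[0,T]\to W$ satisfy
\begin{equation}\label{planar}
(\partial_tv+Av+v\cdot\nabla v,\varphi)=(h,\varphi)\quad\text{for all }
\varphi\in W .
\end{equation}
If $v(0)=a+b$ with $a,b\in W$ and $[a]_{2/3}\le K$, where $K>0$, then
\[
\int_0^T[v]_1^2\,dt\le C\Bigl(1+K^3T+[b]_0^2+\int_0^T[h]_{-1}^2\,dt\Bigr).
\]
\end{lemma}

\begin{proof}
Put $N=(KT)^{-3/4}$, $\phi=E_Na$ and $d=KN^{-2/3}=(K^3T)^{1/2}$. Then
$[a-\phi]_0\le d$ and $[\phi]_1\le KN^{1/3}$. By \eqref{ell} and Agmon's
inequality,
\[
\nin{\Pi_j\phi}+2^{-j}\nin{\nabla\Pi_j\phi}\le C2^j[\Pi_j\phi]_0
\le CK2^{j/3}.
\]
We sum over $2^j\le N$. Since $KN^{4/3}=1/T$ and $K^2N^{2/3}=d/T$, we get
\[
\nin{\nabla\phi}\le C/T,\qquad
[\phi]_1^2+\|\phi\cdot\nabla\phi\|_{L^2(\Omega)}\le Cd/T .
\]
Taking $\varphi=r:=v-\phi$ in \eqref{planar} gives
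\[
\frac d{dt}[r]_0^2+[v]_1^2+[r]_1^2
=[\phi]_1^2-2(r\cdot\nabla\phi+\phi\cdot\nabla\phi,r)+2(h,r).
\]
Therefore
\[
\frac d{dt}[r]_0^2+[v]_1^2\le\frac CT\bigl([r]_0^2+d+d^2\bigr)+[h]_{-1}^2 .
\]
As $[r(0)]_0\le d+[b]_0$, Gronwall's lemma on $[0,T]$ gives the result.
\end{proof}

In the rest of this section $\Omega$ is a torus. Let $\tv$ be smooth,
solenoidal and of zero mean, and let $\omega=\curl\tv$. The smooth
Littlewood--Paley block of $\nabla\tv$ at frequency $2^j$ is bounded by
$C\min\{\nin\omega,2^{-j}\nin{\nabla\omega}\}$. This gives the classical
logarithmic inequality (compare \cite{BKM})
\begin{equation}\label{log}
\nin{\nabla\tv}\le C\bigl(|\ln\delta|\,\nin\omega
+\delta\nin{\nabla\omega}\bigr),\qquad 0<\delta\le1/2 .
\end{equation}
We also need two standard properties of the operator
\[
L=\partial_t+v\cdot\nabla-\Delta ,
\]
where $v(x_1,x_2,t)$ is smooth and solenoidal. They come from the methods
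of Nash \cite{N} and Bernstein.

\begin{lemma}\label{lead}
Let $\psi$ be a smooth scalar function on $\Omega\times[s,t]$, and let
$\Lambda=\sup_{[s,t]}\nin{L\psi}$. The following hold with $C$ independent
of $v$.

{\rm(i)} If $\psi$ has zero mean at all times, and
$\psi(s)=\psi^1+\psi^2$ with $\psi^1,\psi^2$ of zero mean, then
\[
\nin{\psi(t)}\le\nin{\psi^1}+C(t-s)^{-1/2}\|\psi^2\|_{L^2(\Omega)}+C\Lambda .
\]

{\rm(ii)} If $(t-s)\sup_{[s,t]}\nin{\nabla\tv}\le1$, then
\[
\nin{\nabla\psi(t)}\le C(t-s)^{-1/2}\nin{\psi(s)}+C(t-s)^{1/2}\Lambda .
\]
\end{lemma}

\begin{proof}
The evolution operator $U(t,s)$ of $L$ is a contraction in every $L^q$.
For functions of zero mean we have Nash's inequality
$\|\psi\|_{L^2}^2\le C\|\psi\|_{L^1}\|\nabla\psi\|_{L^2}$. With the energy
identity, it bounds $U(t,s)$ and its adjoint from $L^1$ to $L^2$ by
$C(t-s)^{-1/2}$ on such functions. By duality the same bound holds from
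$L^2$ to $L^\infty$. The $L^2$ norm of a solution of zero mean decays
exponentially, so $\nin{U(t,s)\psi}\le Ce^{-(t-s)/C}\nin\psi$. Duhamel's
formula now gives (i).

If $L\psi=0$, then $L\psi^2=-2|\nabla\psi|^2$ and
$L|\nabla\psi|^2\le2\nin{\nabla\tv}|\nabla\psi|^2$. Under the hypothesis
of (ii), $(t'-s)|\nabla\psi(t')|^2+\frac32\psi(t')^2$ is thus a
subsolution for $s\le t'\le t$. The maximum principle gives (ii) when
$\Lambda=0$, and Duhamel's formula gives the general case.
\end{proof}

\section{A linear stability result}

In this section the thickness is $1$. We work on
$\mathbb T\times[t_0,t_1]$, where
$\mathbb T=\Omega'\times\mathbb R/\mathbb Z$ and $\Omega'$ is any
rectangular flat torus. \emph{All constants in this section are
absolute.} The symbols $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ and
$\nin\cdot$ refer to $L^2$ and $L^\infty$ in space and time. If $M\psi=0$,
then
\begin{equation}\label{P1}
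\|\psi\|\le\|\nabla\psi\|\le\|\nabla^2\psi\|=\|\Delta\psi\| .
\end{equation}
Let $v=\tv+\theta e_3$ be smooth, solenoidal and independent of $x_3$, and
let $L=\partial_t+v\cdot\nabla-\Delta$. Put $S=1+\nin{\nabla\theta}$ and
\[
\kappa=\sum_{j=1}^2\Bigl(\nin{\nabla^{j+1}\theta}+S\nin{\nabla^j\tv}
+\nin{\nabla^jL\theta}\Bigr).
\]

\begin{theorem}\label{thlin}
There are $\kappa_0,C>0$ with the following property. Assume
$\kappa\le\kappa_0$. Let $z,p,h$ be smooth, with zero vertical mean, and
let
\[
Lz+z\cdot\nabla v+\nabla p=h,\qquad\dv z=0,\qquad z(t_0)=0 .
\]
Then $\|\Delta z\|\le CS\|\nabla h\|$.
\end{theorem}

No upper bound is imposed on $S$ or on $t_1-t_0$. The proof rests on the
following scalar estimate, in which $D_0=\partial_t+\tv\cdot\nabla$.

\begin{lemma}\label{lemax}
Assume that $\nin{\nabla\tv}$, $\nin{\nabla^2\theta}$ and
$\nin{D_0\nabla\theta}$ are at most $1$. If $\psi$ is smooth, $M\psi=0$
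and $\psi(t_0)=0$, then $\|\Delta\psi\|\le C\|L\psi\|$.
\end{lemma}

\begin{proof}
By Parseval's identity it suffices to treat one mode
$\psi(x_1,x_2,t)e^{inx_3}$ with $n\in2\pi\mathbb Z\setminus\{0\}$. In this
proof $\nabla$ and $\Delta$ are horizontal, and the index $*$ refers to
$L^2(\Omega')$ at time $t_1$. Put
\[
D=D_0+in\theta,\qquad \varphi=D\psi+(n^2-\Delta)\psi,\qquad
\Phi=\|\varphi\| .
\]
We must show that $\|(n^2-\Delta)\psi\|\le C\Phi$. For functions vanishing
at $t_0$ we have
$\langle D\alpha,\beta\rangle+\langle\alpha,D\beta\rangle
=\langle\alpha,\beta\rangle_*$. With $G=n\nabla\theta$ we also have
\begin{equation}\label{comm}
\nabla D\psi=D\nabla\psi+iG\psi+\mathcal R,\qquad
\mathcal R_j=\partial_j\tv\cdot\nabla\psi,\qquad
|\mathcal R|\le|\nabla\psi| .
\end{equation}
Define $m=(n^6+|G|^2)^{1/6}$ and $F=G/m^2$. Then $m\ge|n|\ge2\pi$,
$|G|\le m^3$ and $|F|\le m$. If $\partial$ stands for $\nabla$ or $D_0$,
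the hypotheses give $|\partial G|\le|n|\le m$, and hence
\begin{equation}\label{weight}
m|\partial m|\le1,\qquad|\partial F|\le1 .
\end{equation}
The real part of $\langle\varphi,\psi\rangle$ gives
$n^2\|\psi\|^2+\|\nabla\psi\|^2\le\Phi\|\psi\|$, so that
\begin{equation}\label{basic}
n^2\|\psi\|\le\Phi,\qquad\|\nabla\psi\|\le\Phi .
\end{equation}
We shall prove three inequalities between the quantities
\begin{gather*}
X=\Phi+\|m^2\psi\|,\qquad Y=\Phi+\|m\nabla\psi\|+\|m\psi\|_*,\\
Z=\Phi+\|D\psi\|+\|(n^2-\Delta)\psi\|+\|\nabla\psi\|_* .
\end{gather*}

First, the real part of $\langle\varphi,m^2\psi\rangle$ and
\eqref{weight} give
\[
\tfrac12\|m\psi\|_*^2+\|m\nabla\psi\|^2
\le\Phi\|m^2\psi\|+\|\psi\|^2+2\|\psi\|\,\|\nabla\psi\| .
\]
By \eqref{basic}, $Y^2\le C\Phi X$.

Second, we expand $\Phi^2$ and use \eqref{comm} in the cross term:
\begin{multline*}
\Phi^2=\|D\psi\|^2+\|(n^2-\Delta)\psi\|^2+n^2\|\psi\|_*^2
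+\|\nabla\psi\|_*^2\\
+2\operatorname{Re}\langle iG\psi+\mathcal R,\nabla\psi\rangle .
\end{multline*}
Since $|\langle G\psi,\nabla\psi\rangle|\le\|m^2\psi\|\,\|m\nabla\psi\|$,
we obtain $Z^2\le CXY$.

Third, we pair \eqref{comm} with $F\psi$ and integrate by parts:
\begin{multline*}
i\|m^{-1}G\psi\|^2=-\langle D\psi,F\cdot\nabla\psi+\psi\dv F\rangle
+\langle\nabla\psi,FD\psi+\psi D_0F\rangle\\
-\langle\nabla\psi,F\psi\rangle_*-\langle\mathcal R,F\psi\rangle .
\end{multline*}
By $|F|\le m$, \eqref{weight} and \eqref{basic}, each term on the right is
at most $CYZ$ in modulus. Since $m^4\le n^4+m^{-2}|G|^2$, it follows that
$X^2\le CYZ$.

The last two inequalities give $X^4\le CXY^3$, that is, $X\le CY$. The
first one then gives $Y\le C\Phi$, and the second gives $Z\le C\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thlin}]
The Leray projection does not increase $\|\nabla h\|$, so we may assume
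that $\dv h=0$. Put $g=\nabla\theta$ and $\xi=z\cdot g$. Then $g_3=0$,
$M\xi=0$ and $z\cdot\nabla v=z\cdot\nabla\tv+\xi e_3$. From
$Lg_j=\partial_jL\theta-\partial_j\tv\cdot g$ and $D_0g=Lg+\Delta g$ we
get, for $\kappa\le1$,
\begin{equation}\label{Lg}
\nin{Lg}+\nin{\nabla Lg}+\nin{D_0g}\le C\kappa .
\end{equation}
In particular Lemma~\ref{lemax} applies if $\kappa_0$ is small.

Since $\dv(v\cdot\nabla z)=\dv(z\cdot\nabla v)$, the pressure satisfies
$\Delta p=-2\dv(z\cdot\nabla v)$. Hence
\begin{equation}\label{Lz}
Lz=-\xi e_3-\nabla q+h_1,\qquad q=-2\Delta^{-1}\partial_3\xi,
\end{equation}
where $h_1=h-z\cdot\nabla\tv+2\nabla\Delta^{-1}\dv(z\cdot\nabla\tv)$. By
\eqref{P1},
\begin{equation}\label{h1}
S\|h_1\|\le S\|\nabla h_1\|\le S\|\nabla h\|+C\kappa\|\nabla z\| .
\end{equation}
We take the scalar product of \eqref{Lz} with $g$. As $g\cdot e_3=0$,
\[
L\xi=-g\cdot\nabla q+h_2,\qquad
h_2=g\cdot h_1+z\cdot Lg-2\sum_j\partial_jz\cdot\partial_jg .
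\]
By \eqref{P1}, \eqref{Lg} and \eqref{h1},
\begin{equation}\label{h2}
\|\nabla h_2\|\le CS\|\nabla h\|+C\kappa\|\Delta z\| .
\end{equation}
Now apply $\Delta$ to the equation for $\xi$. We have
\begin{align*}
\Delta L\xi&=L\Delta\xi+2g\cdot\nabla\partial_3\xi
+2\sum_j\partial_j\tv\cdot\nabla\partial_j\xi+\Delta v\cdot\nabla\xi,\\
-\Delta(g\cdot\nabla q)&=2g\cdot\nabla\partial_3\xi
-2\sum_j\partial_jg\cdot\nabla\partial_jq-\Delta g\cdot\nabla q .
\end{align*}
The two terms containing the large coefficient $g$ cancel, and we are left
with
\begin{equation}\label{OS}
L\Delta\xi=\Delta h_2+h_3,\qquad\|h_3\|\le C\kappa\|\Delta\xi\| .
\end{equation}
Pairing \eqref{OS} with $\Delta\xi$, which vanishes at $t_0$, gives
\[
\|\nabla\Delta\xi\|^2\le\|\nabla h_2\|\,\|\nabla\Delta\xi\|
+C\kappa\|\Delta\xi\|^2 .
\]
For small $\kappa_0$, \eqref{P1} therefore yields
$\|\xi\|\le\|\nabla\Delta\xi\|\le2\|\nabla h_2\|$. Finally we apply
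Lemma~\ref{lemax} to each component of \eqref{Lz}. Since
$\|\nabla q\|\le2\|\xi\|$, we get from \eqref{h1} and \eqref{h2}
\[
\|\Delta z\|\le C\bigl(\|\xi\|+\|h_1\|\bigr)
\le CS\|\nabla h\|+C\kappa\|\Delta z\| .
\]
The last term is absorbed if $\kappa_0$ is small.
\end{proof}

\section{The case of a no-slip lateral wall}

The argument of this section covers the (PP) case as well.

\begin{proof}[Proof of Theorem~\ref{thPD}]
Choose an orthonormal basis of eigenfunctions of $A$, each lying in $MH$
or in $(I-M)H$, and let $u=v+w$ be a corresponding Galerkin approximation.
The Galerkin projection commutes with $M$ and does not increase any of the
norms $|\cdot|_s$. The bounds below do not depend on the dimension. Put
$y=|w|_{1/2}^2$. Testing the equation with $A^{1/2}w$ gives
\begin{multline}\label{yid}
\tfrac12y'+|w|_{3/2}^2+B(w,w,A^{1/2}w)+B(v,w,A^{1/2}w)\\
+B(w,v,A^{1/2}w)=\int_{Q_\ep}(I-M)f\cdot A^{1/2}w\,dx .
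\end{multline}
Let $\eta=\eta(\Omega)>0$ be small, take $k_1<\eta$, and let $[0,T]$ be an
interval on which $y\le\eta$. By Lemma~\ref{letri} and Young's inequality,
\begin{equation}\label{yineq}
y'+|w|_{3/2}^2\le C_1[v]_1^2\,y+C_1|(I-M)f|_{-1/2}^2\quad\text{on }[0,T].
\end{equation}

The mean $v$ solves \eqref{planar}, where $h$ is the projection of
$Mf-\dv M(w\otimes w)$. By \eqref{emb},
$\|M(w\otimes w)\|_{L^2(\Omega)}\le\ep^{-1}\|w\|_{L^{4,2}}^2\le C\ep^{-1}y$.
With \eqref{HD1} this gives
\[
[h]_{-1}^2\le C(k_1^2+\eta^2)\ep^{-2}\quad\text{on }[0,T].
\]
We apply Lemma~\ref{lediss} on $[0,t]$ with $K=k_1\ep^{-2/3}$. If $\eta$
and $k_1$ are small, then
\begin{equation}\label{d1}
C_1\int_0^t[v]_1^2\le C_2(1+[b]_0^2)+\ep^{-2}t,\qquad0\le t\le T .
\end{equation}
On the other hand, the choice $\varphi=v$ in \eqref{planar} gives
\begin{equation}\label{d2}
C_1\int_s^t[v]_1^2\le C_1[v(s)]_0^2+\ep^{-2}(t-s),\qquad0\le s\le t\le T .
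\end{equation}
From $\frac d{dt}|u|_0^2+|u|_1^2\le|f|_{-1}^2$ and $|u|_0\le C|u|_1$ we
obtain $[v(s)]_0^2\le C\ep^{-1}(|u_0|_0^2+\sup|f|_{-1}^2)$. Taking the
better of \eqref{d1} and \eqref{d2}, we conclude that, for small $k_1$,
\[
C_1\int_s^t[v]_1^2\le C_2(1+[b]_0^2)+\rho(s)+\ep^{-2}(t-s).
\]
By \eqref{Poinc}, $|w|_{3/2}^2\ge2\ep^{-2}y$. Since $\rho(0)=0$,
Gronwall's lemma in \eqref{yineq} gives
\[
y(t)\le e^{C_2(1+[b]_0^2)}\Bigl(e^{-t/\ep^2}y(0)
+C_1\ep^2\sup_se^{\rho(s)}|(I-M)f(s)|_{-1/2}^2\Bigr).
\]
If $k_1\le1/C_2$, the right side is at most $Ck_1$ by \eqref{HD2}. We
choose $k_1$ so that $Ck_1\le\eta/2$. By continuity, $y\le\eta/2$ for all
$t\ge0$.

Integration of \eqref{yineq} now bounds $w$ in
$L^2_{loc}([0,\infty);V^{3/2})$. The usual compactness argument \cite{CF}
produces a Leray solution with the stated regularity. By
\cite[Theorem~3.1]{IR}, a Leray solution with
$(I-M)u\in L^\infty(0,T;V^{1/2})\cap L^2(0,T;V^{3/2})$ is the only Leray
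solution on $[0,T]$ with its data. This proves uniqueness.

Finally let $u_0\in V$. With constants that may now depend on $\ep$,
\begin{align*}
\|u\cdot\nabla u\|_{L^2}
&\le\|v\|_{L^4(\Omega)}\|\nabla u\|_{L^{4,2}}+\|w\|_{L^6}\|\nabla u\|_{L^3}\\
&\le C_\ep\bigl(\|v\|_{L^4(\Omega)}+|w|_1\bigr)|u|_1^{1/2}|u|_2^{1/2}.
\end{align*}
Testing the Galerkin equation with $Au$, we get
\[
\frac d{dt}|u|_1^2+|u|_2^2\le
C_\ep\bigl([v]_0^2[v]_1^2+y|w|_{3/2}^2\bigr)|u|_1^2+C|f|_0^2 .
\]
The coefficient of $|u|_1^2$ is bounded in $L^1_{loc}([0,\infty))$. Hence
the limit lies in $L^\infty(0,T;V)\cap L^2(0,T;V^2)$ for every $T$, and is
a global strong solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corPD}]
Take $a=E_{1/\ep}Mu_0$ and $b=Mu_0-a$. Under \eqref{crit},
\[
|a|_{2/3}\le\ep^{s-2/3}|Mu_0|_s\le k_2\ep^{-1/6},\qquad
|b|_0\le\ep^s|Mu_0|_s\le k_2\ep^{1/2}.
\]
So \eqref{HD1} and \eqref{HD2} hold for small $k_2$. For the last
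assertion, take $s=2/3$, use $|Mu_0|_{2/3}\le C|u_0|_1$ and
$|(I-M)u_0|_{1/2}\le\ep^{1/2}|u_0|_1$, and decrease $k_2$.
\end{proof}

\section{The purely periodic case}

In this section $f=0$, and $u=v+w$ is the strong solution on its maximal
interval $[0,T^*)$. It is smooth for $t>0$. We write $v=\tv+\theta e_3$
and $\omega=\curl\tv$. We start with a crude form of parabolic smoothing.
Only the fact that the exponent $J$ is a fixed number will matter.

\begin{lemma}\label{lesm}
Let $J=110$ and let $\ep$ be small. If $|u|_1\le\ep^{-4}$ on
$[t-\ep^2,t]\subset(0,T^*)$ and $|w(t)|_0\le\ep^J$, then
\[
\|u(t)\|_{W^{4,\infty}}\le\ep^{-J},\qquad\|w(t)\|_{W^{4,\infty}}\le\ep .
\]
\end{lemma}

\begin{proof}
Regard $u$ as a periodic solution on $Q'=\Omega\times(0,j\ep)$, where $j$
is an integer with $1\le j\ep<2$. The Sobolev constants of $Q'$ are
uniform. Put $y_i=\|\nabla^iu\|^2_{L^2(Q')}$, so that $y_1\le2\ep^{-9}$.
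The product estimate
$\|\nabla^i(u\otimes u)\|_{L^2}\le C\|u\|_{L^6}\|\nabla^iu\|_{L^3}$ gives
$\frac12y_i'+y_{i+1}\le Cy_1^{1/2}y_i^{1/4}y_{i+1}^{3/4}$, and hence
\[
y_i'+y_{i+1}\le C\ep^{-18}y_i,\qquad1\le i\le12 .
\]
Divide $[t-12\ep^{18},t]$ into consecutive intervals $I_1,\dots,I_{12}$ of
length $\ep^{18}$. Start from a point of $I_i$ where $y_i$ does not exceed
its mean. Gronwall's lemma bounds $y_i(t)$, and also
$\int_{I_{i+1}}y_{i+1}$ if $i<12$, by $C\ep^{-18}\int_{I_i}y_i$. By
induction $y_{12}(t)\le C\ep^{-207}$. Thus
$\|u(t)\|_{H^{12}(Q')}\le C\ep^{-104}$, which gives the first bound. The
second follows from
\[
\|w\|_{W^{4,\infty}}^2\le C\|w\|_{H^6(Q')}^2
\le C\|w\|_{L^2(Q')}\|u\|_{H^{12}(Q')}\le C\ep^{J-105}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thPP}]
We choose $k=k_3$ small, and then $\ep_0$ small. The constants $C$ depend
neither on $k$ nor on $\ep$. Put
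\[
\ell=|\ln\ep|,\qquad\Theta=\ep^{-1}+\nin{a_3},\qquad
\Gamma=k\ep^{-3}\ell^{-2}\Theta^{-1}.
\]
By \eqref{HP1}, $\nin{\nabla a}\le\Gamma\le k(\ep\ell)^{-2}$. Since $a$
has zero mean, $\nin a\le C\Gamma$. For small $\ep$ it follows that
\begin{equation}\label{sizes}
\ep^{-1}\le\Theta\le\ep^{-2},\qquad1\le\Gamma\le k(\ep\ell)^{-2}.
\end{equation}
In Steps 1 and 2 we show that $w$ becomes extremely small before
$\nabla\theta$ has had time to grow. In Steps 3 and 4 we show that it
stays so.

\smallskip
\emph{Step 1. A reference flow.} Let $a^\sharp$ be the convolution of $a$
with a smooth nonnegative kernel of mass $1$ and width $\ep^2$. Then
\begin{gather*}
\nin{a^\sharp_3}\le\Theta,\qquad\nin{\nabla a^\sharp}\le\Gamma,\qquad
\nin{\nabla^2a^\sharp}\le C\Gamma\ep^{-2},\\
[a-a^\sharp]_0\le C\Gamma\ep^2\le C .
\end{gather*}
Let $\bar v$ be the global smooth solution, independent of $x_3$, with
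initial value $a^\sharp$. Both $\bar v_3$ and
$\bar\omega=\partial_1\bar v_2-\partial_2\bar v_1$ are annihilated by
$\partial_t+\bar v\cdot\nabla-\Delta$. By the maximum principle,
\begin{equation}\label{ref0}
\nin{\bar v_3}\le\Theta,\qquad\nin{\bar\omega}\le2\Gamma .
\end{equation}
As long as $\int_0^t\nin{\nabla\bar v}\le1$, the maximum principle for the
gradients gives $\nin{\nabla\bar v_3}\le C\Gamma$ and
$\nin{\nabla\bar\omega}\le C\Gamma\ep^{-2}$. Then \eqref{log} with
$\delta=\ep^2$ gives $\nin{\nabla\bar v}\le C_0\Gamma\ell$, where
$C_0\ge1$. Define
\[
\tau=(12C_0\Gamma\ell)^{-1}.
\]
By continuity, the last bound holds on $[0,6\tau]$. With \eqref{sizes} we
have
\begin{equation}\label{ref}
\nin{\nabla\bar v}\le\tau^{-1}\ \text{ on }[0,6\tau],\qquad
\frac{\ep^2\ell}{12C_0k}\le\tau\le1 .
\end{equation}
We require $48C_0Jk\le1$, so that $\tau\ge4J\ep^2\ell\ge\ep^2$.

\smallskip
\emph{Step 2. The initial layer.} In this step $t\le6\tau$ and $t<T^*$.
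By \eqref{ref},
\[
\tfrac12\tfrac d{dt}|u-\bar v|_0^2+|u-\bar v|_1^2
=-B(u-\bar v,\bar v,u-\bar v)\le\tau^{-1}|u-\bar v|_0^2 .
\]
By \eqref{HP2} and \eqref{Poinc}, $|u_0-a^\sharp|_0\le C\ep^{1/2}$.
Therefore $r=v-\bar v$ satisfies
\begin{equation}\label{r}
[r(t)]_0^2+\int_0^t[r]_1^2\le C .
\end{equation}
In the identity \eqref{yid} for $y=|w|^2_{1/2}$, write $v=r+\bar v$. We
use \eqref{tri2} for $r$, and the last assertion of Lemma~\ref{letri} for
$\bar v$. Since $\ep^2/\tau\le Ck$, we get
\[
y'+|w|_{3/2}^2\le C[r]_1^2\,y
\]
as long as $y$ stays below a small constant depending only on $\Omega$.
For small $k$, \eqref{r}, \eqref{Poinc} and a continuity argument give
\begin{equation}\label{ydec}
y(t)\le Ck^2e^{-t/\ep^2}.
\end{equation}

Next, $\frac12\frac d{dt}|u|_1^2+|u|_2^2\le\int|\nabla u|^3dx$, and
pointwise $|\nabla u|^3\le2|\nabla v|\,|\nabla u|^2+8|\nabla w|^3$. By
\eqref{emb}, applied to the derivatives of $w$, we have
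$\|\nabla w\|_{L^3}^3\le C|w|_{3/2}^3\le C|w|_{1/2}|w|_2^2$. Using
\eqref{slice} as well, we find
\[
\tfrac12\tfrac d{dt}|u|_1^2+|u|_2^2
\le2\tau^{-1}|u|_1^2+C[r]_1|u|_1|u|_2+Ck|u|_2^2 .
\]
Thus $\frac d{dt}|u|_1^2\le C(\tau^{-1}+[r]_1^2)|u|_1^2$, and \eqref{r}
gives $|u(t)|_1\le C|u(s)|_1$ for $s\le t$. In particular $T^*>6\tau$. We
average over $s\in(0,\tau)$ and use
$\int_0^\tau|u|_1^2\le|u_0|_0^2\le C\ep\Gamma^2\le C\ep^{-3}$. Together
with \eqref{ydec}, the differential inequality for $y$, and
$\tau\ge4J\ep^2\ell$, this gives
\begin{equation}\label{layer}
\sup_{[\tau,6\tau]}|u|_1\le C\ep^{-5/2},\qquad
\sup_{[\tau,6\tau]}y+\int_\tau^{6\tau}|w|_{3/2}^2\,dt\le C\ep^{4J}.
\end{equation}

\smallskip
\emph{Step 3. The mean flow at later times.} Let $T\in[6\tau,T^*)$ be such
that
\begin{equation}\label{boot}
|u|_1\le\ep^{-4},\qquad|w|_0\le\ep^J\qquad\text{on }[\tau,T].
\end{equation}
By \eqref{layer}, both inequalities are strict on $[\tau,6\tau]$. We shall
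show that they are strict on $[6\tau,T]$ too. By continuity \eqref{boot}
then holds up to $T^*$, and so $T^*=\infty$.

Lemma~\ref{lesm} applies at each $t\in[2\tau,T]$. The averaged equations
are
\[
L\theta=-M(w\cdot\nabla w_3),\qquad
L\omega=\partial_2M(w\cdot\nabla w_1)-\partial_1M(w\cdot\nabla w_2).
\]
Hence, on $[2\tau,T]$,
\begin{equation}\label{err}
\nin{L\omega}+\|L\theta\|_{W^{2,\infty}}\le1,\qquad
\|\omega\|_{W^{2,\infty}}\le C\ep^{-J}.
\end{equation}
By \eqref{r} there is $s\in[2\tau,3\tau]$ with $[r(s)]_1^2\le C/\tau$ and
$[r(s)]_0\le C$. We apply Lemma~\ref{lead}(i) from this time, splitting
$\omega(s)$ and $\theta(s)$ according to $v=\bar v+r$. In view of
\eqref{ref0}, we obtain on $[4\tau,T]$
\[
\nin\omega\le2\Gamma+C\tau^{-1}+C\le C\tau^{-1},\qquad
\nin\theta\le\Theta+C\tau^{-1/2}+C\le C\Theta .
\]
Now \eqref{log} with $\delta=\ep^J$ gives
\[
\nin{\nabla\tv}\le\sigma:=C_3\ell/\tau\quad\text{on }[4\tau,T],
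\]
where we take $C_3\ge3$. By the definitions of $\tau$ and $\Gamma$,
\begin{equation}\label{key}
\ep^2\sigma\le\ep^3\Theta\sigma=12C_0C_3k .
\end{equation}

We apply Lemma~\ref{lead}(ii) three times, on intervals of length
$1/\sigma\le\tau/3$. For $t\ge4\tau+1/\sigma$ it gives, with \eqref{err},
\[
\nin{\nabla\omega}\le C\sigma^{1/2}\tau^{-1},\qquad
\nin{\nabla\theta}\le C\Theta\sigma^{1/2}.
\]
Inequality \eqref{log}, applied to $\partial_j\tv$ with $\delta=\ep^J$,
then gives $\nin{\nabla^2\tv}\le C\sigma^{3/2}$. At these times
$L\partial_j\theta=\partial_jL\theta-\partial_j\tv\cdot\nabla\theta$ is
bounded by $C\Theta\sigma^{3/2}$. So $\nin{\nabla^2\theta}\le C\Theta\sigma$
for $t\ge4\tau+2/\sigma$. At these later times
\[
|L\nabla^2\theta|\le C\bigl(1+|\nabla^2\tv|\,|\nabla\theta|
+|\nabla\tv|\,|\nabla^2\theta|\bigr)\le C\Theta\sigma^2,
\]
and the third application bounds $\nabla^3\theta$. Altogether, on
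$[5\tau,T]$,
\begin{equation}\label{mean}
\begin{aligned}
\nin{\nabla^j\theta}&\le C\Theta\sigma^{j/2}&&(j=1,2,3),\\
\nin{\nabla^j\tv}&\le C\sigma^{(j+1)/2}&&(j=1,2).
\end{aligned}
\end{equation}
Since $\Theta\le\ep^{-2}$ and $\sigma\le\ep^{-2}$, \eqref{mean} and
Lemma~\ref{lesm} give $\nin{\nabla u}\le C\ep^{-3}$. Hence
$|u|_1\le C\ep^{-5/2}$ on $[5\tau,T]$, and the first inequality of
\eqref{boot} is strict.

\smallskip
\emph{Step 4. The oscillating part at later times.} Put
$\hat u(x,t)=\ep u(\ep x,\ep^2t)=\hat v+\hat w$. This is a solution on the
torus $\mathbb T$ of Section~3, with $\Omega'=\ep^{-1}\Omega$. We take
$t_0=5\tau/\ep^2$ and $t_1=T/\ep^2\ge t_0+1$, and use the notation of that
section for $\hat v$. A spatial derivative of order $j$ of the velocity is
multiplied by $\ep^{j+1}$ under this scaling, and $\nabla^jL\theta$ by
$\ep^{j+3}$. So \eqref{sizes}, \eqref{err}, \eqref{key} and \eqref{mean}
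give
\[
S\le C\ep\Theta\le C\ep^{-1},\qquad
\kappa\le C\ep^3\Theta\sigma+C\ep^4\le C(k+\ep^4).
\]
Thus $\kappa\le\kappa_0$ when $k$ and $\ep$ are small.

Let $\chi(t)$ be smooth, with $\chi(t_0)=0$, $\chi=1$ for $t\ge t_0+1$,
and $|\chi'|\le2$. The field $z=\chi\hat w$ satisfies the system of
Theorem~\ref{thlin} with
\[
h=\chi'\hat w-(I-M)(\hat w\cdot\nabla z).
\]
By \eqref{Poinc} and \eqref{layer},
\[
\|\chi'\nabla\hat w\|^2\le4\ep^{-1}\int_{5\tau}^{6\tau}|w|_1^2\,dt
\le C\ep^{4J}.
\]
By Lemma~\ref{lesm}, $\nin{\hat w}+\nin{\nabla\hat w}\le C\ep^2$.
Therefore
\[
\|\nabla h\|\le C\ep^{2J}+C\ep^2\|\Delta z\| ,
\]
while Theorem~\ref{thlin} gives $\|\Delta z\|\le C\ep^{-1}\|\nabla h\|$.
For small $\ep$ it follows that $\|\nabla h\|\le C\ep^{2J}$ and
$\|\Delta z\|\le C\ep^{2J-1}$. The energy identity for $z$ and \eqref{P1}
now yield
\[
\sup_t\|z(t)\|^2_{L^2(\mathbb T)}\le CS\|z\|^2+2\|h\|\,\|z\|
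\le C\ep^{4J-3}.
\]
For $t\in[6\tau,T]$ we have
$|w(t)|_0^2=\ep\|z(t/\ep^2)\|^2_{L^2(\mathbb T)}$. Hence
$|w(t)|_0\le C\ep^{2J-1}<\ep^J$. The second inequality of \eqref{boot} is
strict as well, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corPP}]
Let $k_4\le\min\{1,k_3\}$ and $\ell=|\ln\ep|$. Under \eqref{Lip}, take
$a=Mu_0$ and $b=0$. Since $\nin{a_3}\le C\nin{\nabla a}$, the left side of
\eqref{HP1} is at most
$k_4\ep^{-5/2}\ell^{-1}+Ck_4^2\ep^{-3}\ell^{-2}\le Ck_4\ep^{-3}\ell^{-2}$.

Under \eqref{Sob}, put $R=k_4(\ep\ell)^{-3s/(s+2)}$, so that
$[Mu_0]_s\le R$. Take $N=R^{1/s}\le\ep^{-1}$, $a=E_NMu_0$ and $b=Mu_0-a$.
Then $[b]_0\le N^{-s}R=1$. The Cauchy--Schwarz inequality for the Fourier
series of $a$ gives
\[
\nin a\le C\ell^{1/2}R,\qquad
\nin{\nabla a}\le C\ell^{1/2}N^{2-s}R=C\ell^{1/2}R^{2/s},
\]
and the factor $\ell^{1/2}$ can be omitted from the second bound if
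$s\le3/2$. Hence
\[
\nin{\nabla a}\nin a\le C\ell R^{(s+2)/s}\le Ck_4\ep^{-3}\ell^{-2}.
\]
Moreover $R^{2/s}\le k_4(\ep\ell)^{-6/(s+2)}$. So $\nin{\nabla a}$ is at
most $Ck_4(\ep\ell)^{-2}$ if $s\le3/2$, and at most
$Ck_4\ell^{1/2}(\ep\ell)^{-12/7}\le Ck_4(\ep\ell)^{-2}$ if $s\ge3/2$. In
all cases \eqref{HP1} and \eqref{HP2} hold when $k_4$ is small.
\end{proof}

\end{document}
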